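\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{step}{Step}
\def\Z{\mathbb{Z}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\Syz{\operatorname{Syz}}
\def\thick{\operatorname{thick}}
\def\rhom{\operatorname{\mathbf{R}Hom}}
\def\lten{\otimes^{\mathbf{L}}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\q{\mathfrak q}
\def\fka{\mathfrak a}
\def\fky{\mathfrak y}
\def\H{\mathrm{H}}
\def\K{\mathrm{K}}
\def\J{\mathrm{J}}
\def\P{\mathrm{P}}
\def\T{\mathrm{T}}
\def\Kos{\mathbb{K}}
\def\ol{\overline}

\begin{document}
\title{The classification of Ulrich ideals by semidualizing modules}
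\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ulrich ideals with at least $d+2$ generators in a complete Cohen--Macaulay local ring of dimension $d$ are classified in terms of the finitely many semidualizing modules of the ring. The possible sets of numbers of generators of Ulrich ideals are determined for every dimension and type. It is also proved that a ring with an Ulrich ideal is Golod if and only if it is dominant, and the Ulrich ideals of non-Gorenstein Golod rings, in particular of those with minimal multiplicity, are described explicitly.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the problem of finding all the Ulrich ideals of a Cohen--Macaulay local ring $(R,\m)$ of dimension $d$.

An $\m$-primary ideal $I$ is called \emph{Ulrich} if $I/I^2$ is $R/I$-free and $I^2=QI$ for some parameter ideal $Q\subsetneq I$. The notion is due to Goto, Ozeki, Takahashi, Watanabe and Yoshida \cite{GOTWY1}, who posed the classification problem in \cite{GOTWY2} and studied it for rational surface singularities. Later work has proceeded one class of rings at a time. It covers hypersurfaces \cite{I}, one-dimensional almost Gorenstein rings \cite{GTT2}, one-dimensional generalized Gorenstein rings with minimal multiplicity \cite{GK}, some numerical semigroup rings \cite{EG}, and rational triple points and quotient surface singularities \cite{MY}.

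Semidualizing modules come from duality theory. A finitely generated $R$-module $L$ is \emph{semidualizing} if the homothety morphism $R\to\rhom_R(L,L)$ is an isomorphism. The ring itself and the canonical module are examples; see \cite{C} for the general theory. Nasseh and Sather-Wagstaff \cite{NS1} proved that a local ring has only finitely many semidualizing modules up to isomorphism.

Our starting point is a pair of phenomena found by Goto, Takahashi and Taniguchi \cite{GTT2}. The first is that the Ulrich ideals of a non-Gorenstein almost Gorenstein domain all contain one fixed ideal, their \emph{expected core}. Goto and Kumashiro \cite{GK} later showed that, in a generically Gorenstein ring, the Ulrich ideals with at least $d+2$ generators contain the trace of the canonical module. The second is that the number of generators of an Ulrich ideal is constant for some rings and not for others. We shall explain both phenomena for arbitrary Cohen--Macaulay local rings.

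We describe the results in the order in which they are proved. For a finitely generated module $L$, let $\P_L(z)$ be its Poincar\'e series, and let $\J(L)$ be the ideal generated by the entries of all the differentials in its minimal free resolution. Section \ref{sd} contains the following classification.

\begin{thm}\label{A}
Let $R$ be a complete Cohen--Macaulay local ring of dimension $d\ge0$ with infinite residue field, and let $t\ge2$.
\begin{enumerate}[\rm(1)]
\item Let $I$ be an Ulrich ideal minimally generated by $d+t$ elements. Then there is exactly one nonfree semidualizing module $L$, up to isomorphism, with $\J(L)\subseteq I$. It satisfies
$$\P_L(z)=\frac{t-z}{1-tz},\qquad I=Q+\J(L)$$
for every minimal reduction $Q$ of $I$.
\item Conversely, let $L$ be a semidualizing module with this Poincar\'e series. Then every $\m$-primary ideal $I$ containing $\J(L)$ satisfies
$$\mathrm{e}^0_I(R)\ge(t+1)\,\ell(R/I),$$
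and equality holds if and only if $I$ is an Ulrich ideal.
\end{enumerate}
\end{thm}

Thus the Ulrich ideals with at least $d+2$ generators fall into finitely many disjoint families. Each family has a core $\J(L)$, and its members are the extremal cases of one inequality. If $R$ is G-regular, these are all the Ulrich ideals \cite[Theorem 2.8]{GTT2}. In general there may also be Ulrich ideals with $d+1$ generators, and we do not classify those. They are, however, included in the next two theorems.

Section \ref{num} settles the problem of the numbers of generators. Write $\nu(I)$ for the minimal number of generators of $I$, and let $\T(R)$ be the set of the integers $\nu(I)-d$, where $I$ runs over the Ulrich ideals of $R$. By \cite[Theorem 2.5]{GTT2} each member of $\T(R)$ divides the type of $R$.

\begin{thm}\label{B}
Let $d\ge0$ and $r\ge1$, and let $T$ be a finite set of positive integers. There exists a Cohen--Macaulay local ring $R$ of dimension $d$ and type $r$ with $\T(R)=T$ if and only if $\prod_{t\in T}t$ divides $r$.
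\end{thm}

Section \ref{gol} shows that one Ulrich ideal can decide the homological nature of the ring. Following Takahashi \cite{T}, we call $R$ \emph{dominant} if the residue field lies in every nonzero thick subcategory of the singularity category.

\begin{thm}\label{C}
Let $I$ be an Ulrich ideal of a Cohen--Macaulay local ring $R$ of embedding dimension $v$. Then $\nu(I)\le v$, and
$$\nu(I)=v\ \Longleftrightarrow\ \text{$R$ is Golod}\ \Longleftrightarrow\ \text{$R$ is dominant}.$$
When these conditions hold, $R/I$ is a complete intersection.
\end{thm}

That Golod rings are dominant is due to Kobayashi and Mifune \cite{KM}. Kumashiro \cite{K} described the rings having an Ulrich ideal $I$ for which $R/I$ is a complete intersection; in Theorem \ref{C} this property is a conclusion. We shall see that the conditions of the theorem also hold when $R$ is almost Gorenstein but not Gorenstein.

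In Section \ref{nf} we read off the Ulrich ideals of a non-Gorenstein Golod ring from a presentation matrix of the canonical module $\K_R$. For the rings from which the notion of an Ulrich ideal was abstracted, the answer is as follows.

\begin{thm}\label{D}
Let $R$ be a non-Gorenstein Cohen--Macaulay local ring with minimal multiplicity, having an infinite residue field and a canonical module. An $\m$-primary ideal $I$ is Ulrich if and only if $R/I$ is a complete intersection and $\K_R/I\K_R$ is $R/I$-free.
\end{thm}

This applies in every dimension and multiplicity. The closest earlier results are the descriptions, through the trace of $\K_R$, in \cite{GK} for the one-dimensional rings mentioned above and in \cite{MY} for rational triple points.

\begin{notation}
Throughout, $(R,\m,k)$ is a Cohen--Macaulay local ring of dimension $d$, type $r(R)$ and embedding dimension $v(R)$. We write $\ell$, $\nu$, $\beta_i$ and $\mu_i$ for the length, the minimal number of generators, the Betti numbers and the Bass numbers. Syzygies are taken in minimal free resolutions. The Koszul complex is denoted by $\Kos(-;-)$, and $\thick\{X,Y\}$ is the smallest thick subcategory of the derived category containing $X$ and $Y$.
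\end{notation}

\section{The semidualizing module of an Ulrich ideal}\label{sd}

In this section we prove Theorem \ref{A}, in a form which allows a finite residue field, and draw some consequences. We begin by fixing the symbols attached to an Ulrich ideal.

\begin{setup}\label{setup}
Whenever $I$ is an Ulrich ideal with reduction $Q=(a_1,\dots,a_d)$, we put
$$A=R/I,\qquad B=R/Q,\qquad t=\nu(I)-d\ge1.$$
The $A$-module $I/Q$ is free of rank $t$ by \cite[Lemma 2.3]{GOTWY1}, so that $\ell(B)=(t+1)\ell(A)$. We choose $x_1,\dots,x_t\in I$ lifting a basis of $I/Q$. Then $a_1,\dots,a_d,x_1,\dots,x_t$ lift a basis of $I/I^2$.
\end{setup}

\begin{rem}\label{facts}
We shall use the following known facts about an Ulrich ideal $I$.
\begin{enumerate}[\rm(1)]
\item The equality $I^2=QI$ holds for every parameter ideal $Q$ which is a reduction of $I$ \cite[Remark 2.2]{GTT2}.
\item One has $\J(A)=I$, and $\Syz^{i+1}_RA\cong(\Syz^i_RA)^{\oplus t}\ne0$ for $i\ge d$ \cite[Corollary 7.4 and Theorem 7.6]{GOTWY1}.
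\item Define integers $u_i$ by $\sum_iu_iz^i=z^d(t-z)/(1-tz)$. By \cite[Theorems 2.3 and 2.5]{GTT2} one has $\rhom_R(A,R)\cong\bigoplus_iA^{\oplus u_i}[-i]$ and
$$\sum_{i\ge0}\mu_{d+i}(R)z^i=\frac{t-z}{1-tz}\sum_{i\ge0}\mu_i(A)z^i.$$
In particular $r(R)=t\cdot r(A)$.
\item If $R$ is almost Gorenstein but not Gorenstein, then $t\ge2$ \cite[Remark 2.7 and Theorem 2.8]{GTT2}.
\end{enumerate}
\end{rem}

For $t\ge2$ the Ulrich property can be tested modulo $Q$.

\begin{lem}\label{crit}
Let $Q=(a_1,\dots,a_d)$ be a parameter ideal and $I$ an ideal with $I^2\subseteq Q\subseteq I\subseteq\m$. If $I/Q$ is $R/I$-free of rank $t\ge2$, then $I$ is an Ulrich ideal with reduction $Q$, and $\nu(I)=d+t$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_t$ lift a basis of $I/Q$, and write $x_ix_j=\sum_\alpha c_{ij}^\alpha a_\alpha$. Given $i$ and $j$, choose $l\ne j$. Computing $x_ix_jx_l$ in two ways gives $\sum_\alpha(c_{ij}^\alpha x_l-c_{il}^\alpha x_j)a_\alpha=0$. As the $a_\alpha$ form a regular sequence, each coefficient lies in $Q$. Hence $c_{ij}^\alpha\in I$, and $I^2=QI$. The exact sequence $0\to Q/QI\to I/I^2\to I/Q\to0$ now shows that $I/I^2$ is free of rank $d+t$.
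\end{proof}

For elements $y=y_1,\dots,y_t$ of a ring, let $\Delta(y)$ be the $t\times(t^2-1)$ matrix with columns
$$y_je_i\quad(i\ne j),\qquad y_ie_i-y_1e_1\quad(2\le i\le t),$$
where $e_1,\dots,e_t$ is the standard basis. We first treat dimension zero.

\begin{prop}\label{art}
Let $d=0$, let $I=(x_1,\dots,x_t)$ be an Ulrich ideal with $t=\nu(I)$, and let $D$ be the cokernel of $\Delta(x)$.
\begin{enumerate}[\rm(1)]
\item The module $D$ is semidualizing, and
$$\rhom_R(A,D)\cong A,\qquad \ell(D)=\ell(R),\qquad \P_D(z)=\frac{t-z}{1-tz}.$$
If $t=1$, then $D=R$. If $t\ge2$, then $\J(D)=I$.
\item Every nonfree semidualizing module $M$ with $\J(M)\subseteq I$ is isomorphic to $D$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $I^2=0$, and the columns of $\Delta(x)$ together with $x_1e_1$ form an $A$-basis of $IR^{\oplus t}$. Hence $\Syz^1_RD\cong A^{\oplus(t^2-1)}$. Since $\Syz^1_RA=I\cong A^{\oplus t}$, the assertions on $\P_D(z)$ and $\J(D)$ follow. Moreover $ID$ is $A$-free on one element $s$, we have $x_je_i=\delta_{ij}s$ in $D$, and there is an exact sequence
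\begin{equation}\label{ext}
0\to As\to D\to A^{\oplus t}\to0.
\end{equation}
In particular $\ell(D)=(t+1)\ell(A)=\ell(R)$.

If $\sum b_ie_i\in D$ is killed by $I$, then $b_js=0$, that is $b_j\in I$, for all $j$. Thus $\Hom_R(A,D)=As$. The restriction map $D\to\Hom_R(I,D)=(As)^{\oplus t}$ sends the $e_i$ to a basis, so $\Ext^1_R(A,D)=0$. Since $\Ext_R^{i+1}(A,D)\cong\Ext^i_R(A,D)^{\oplus t}$ for $i\ge1$, we get $\rhom_R(A,D)\cong A$.

Now \eqref{ext} yields $\Ext_R^{>0}(D,D)=0$ and $\ell(\Hom_R(D,D))=\ell(R)$. An element killing $D$ lies in $I$, so it has the form $\sum b_jx_j$. It sends $e_i$ to $b_is$, and hence it is zero. Therefore the homothety map is injective, and so bijective.

(2) The module $Z=\Syz^1_RM$ is nonzero, and it is killed by $I$ because $\J(M)\subseteq I$. For the same reason $M/IM$ and $Z=Z/IZ$ are $A$-free. From $\Ext^1_R(Z,M)\cong\Ext^2_R(M,M)=0$ we obtain $\Ext^1_R(A,M)=0$. Putting $W=0:_MI$, we therefore have an exact sequence
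$$0\to W\to M\xrightarrow{\ (x_1,\dots,x_t)\ }W^{\oplus t}\to0.$$
It shows that $W=IM$ and $W^{\oplus t}\cong M/IM$. So $W$ has an $A$-basis $s_1,\dots,s_w$, and there are $e_{i\alpha}\in M$ with $x_je_{i\alpha}=\delta_{ij}s_\alpha$. The maps $D\to M$, $e_i\mapsto e_{i\alpha}$, define a homomorphism $D^{\oplus w}\to M$. It is bijective on $ID^{\oplus w}\to IM$ and on $(D/ID)^{\oplus w}\to M/IM$, so it is an isomorphism. Since $\Hom_R(M,M)\cong R$ is local, $w=1$.
\end{proof}

When $R$ contains a field, it is free over its subring $k[x_1,\dots,x_t]$ by \cite[Proposition 4.2]{GTT2}, and $D$ is extended from the canonical module of that subring. Flat base change is a classical source of semidualizing modules \cite{C}, and this is what suggested the proposition.

We now prove the main result of the section. Since $\mathrm{e}_I^0(R)=\ell(R/Q)$ for a parameter ideal $Q$ which is a reduction of $I$, it contains Theorem \ref{A}.

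\begin{thm}\label{main}
Suppose that $R$ is complete.
\begin{enumerate}[\rm(1)]
\item Let $I$ be an Ulrich ideal with reduction $Q$. If $t=1$, no nonfree semidualizing module $L$ satisfies $\J(L)\subseteq I$. If $t\ge2$, exactly one does, up to isomorphism, and for this module
$$\P_L(z)=\frac{t-z}{1-tz},\qquad I=Q+\J(L),\qquad\rhom_R(A,L)\cong A[-d].$$
\item Let $L$ be a semidualizing module with $\P_L(z)=(t-z)/(1-tz)$ for an integer $t\ge2$. Let $Q$ be a parameter ideal and $I$ an ideal with $Q+\J(L)\subseteq I\subseteq\m$. Then $\ell(R/Q)\ge(t+1)\ell(R/I)$. Equality holds if and only if $I$ is an Ulrich ideal with reduction $Q$, and then $\nu(I)=d+t$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $A=R/I$ and $B=R/Q$, and let bars denote reduction modulo $Q$. The proof has three steps.

\begin{step}
We recall why $L\mapsto\ol L$ is a bijection between the isomorphism classes of semidualizing modules over $R$ and over $B$. Semidualizing $R$-modules are maximal Cohen--Macaulay \cite{C}. For maximal Cohen--Macaulay modules $L,L'$ one has
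$$\rhom_R(L,L')\lten_RB\cong\rhom_B(\ol L,\ol{L'}).$$
By Nakayama's lemma, $L$ is semidualizing if and only if $\ol L$ is.

As $R$ is complete, every finitely generated $B$-module $D$ with $\Ext^2_B(D,D)=0$ has the form $\ol L$ with $L$ finitely generated and $\Tor^R_{>0}(L,B)=0$ \cite[Proposition 1.7]{ADS}. This gives surjectivity. If $\ol L\cong\ol{L'}$ is semidualizing, the displayed isomorphism shows that $\Ext_R^{>0}(L,L')=0$ and that $\Hom_R(L,L')\to\Hom_B(\ol L,\ol{L'})$ is onto. A lift of an isomorphism is an isomorphism, since $Q$ is generated by an $L'$-sequence. This gives injectivity.

Note also that the minimal free resolution of $L$ reduces to that of $\ol L$. So the two modules have the same Poincar\'e series, and $\J(\ol L)=\J(L)B$.
\end{step}

\begin{step}
In the situation of (1), the ideal $\ol I=I/Q$ is an Ulrich ideal of $B$ with $t$ generators. The inclusion $\J(L)\subseteq I$ is equivalent to $\J(\ol L)\subseteq\ol I$, and $\rhom_R(A,L)\cong\rhom_B(A,\ol L)[-d]$. So (1) follows from Step 1 and Proposition \ref{art}.
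\end{step}

\begin{step}
We prove (2). Put $N_i=\Syz^i_B\ol L$ and $b=\beta_1(L)=t^2-1$, so that $\beta_2(L)=tb$. As $\J(L)\subseteq I$, we have $N_1/IN_1\cong A^{\oplus b}$ and $N_2/IN_2\cong A^{\oplus tb}$. The exact sequence $0\to N_2\to B^{\oplus b}\to N_1\to0$ gives
$$b\,\ell(B)=\ell(N_1)+\ell(N_2)\ge b(t+1)\ell(A).$$
If equality holds, then $N_1\cong A^{\oplus b}$ and $N_2\cong A^{\oplus tb}$. The first isomorphism shows that $N_2\cong\ol I^{\oplus b}$. Hence $\ol I$ is killed by $I$ and is $A$-free of rank $t$, and Lemma \ref{crit} applies.

Conversely, let $I$ be Ulrich with reduction $Q$. By (1), $L$ is the module attached to $I$. So $\nu(I)=d+t$, and $\ell(B)=(t+1)\ell(A)$.\qedhere
\end{step}
\end{proof}

The rest of the section gives applications. The first is immediate from the theorem and the finiteness theorem of \cite{NS1}, since $Q=0$ in dimension zero.

\begin{cor}
An Artinian local ring has only finitely many nonprincipal Ulrich ideals.
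\end{cor}

\begin{cor}
Suppose that every semidualizing $\widehat R$-module is free or canonical. Then each Ulrich ideal $I$ with $\nu(I)\ge d+2$ has $\nu(I)=d+r(R)$, and $R/I$ is Gorenstein.
\end{cor}

\begin{proof}
The module attached to $I\widehat R$ must be canonical, so $t=r(R)$. Now use Remark \ref{facts}(3).
\end{proof}

The hypothesis holds, for instance, whenever $v(R)\le d+3$ \cite[Theorem A]{NS2}.

Our last application concerns the semigroup ring $R=k[[H]]\subseteq k[[u]]$ of a numerical semigroup $H$. For an ideal $I$, let $\operatorname{in}(I)$ be the ideal generated by the monomials $u^h$ such that $h$ is the order of an element of $I$.

\begin{cor}
Let $k$ be infinite, and let $I$ be an Ulrich ideal of $k[[H]]$ with $\nu(I)\ge3$. Then $\operatorname{in}(I)$ is an Ulrich ideal with the same number of generators.
\end{cor}

\begin{proof}
Let $L$ be the module attached to $I$. The automorphisms $u\mapsto\lambda u$, $\lambda\in k^\times$, permute the finitely many ideals $\J(L')$ with $L'$ semidualizing. So $\J(L)$ is stable under infinitely many of them. Being nonzero, it contains $u^Nk[[u]]$ for some $N$, and it follows that it is generated by monomials. Hence $\J(L)\subseteq\operatorname{in}(I)$.

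Let $(a)$ be a reduction of $I$, and let $h$ be the order of $a$. Then $u^h\in\operatorname{in}(I)$, and
$$\ell(R/(u^h))=h=\ell(R/(a))=(t+1)\ell(R/I)=(t+1)\ell(R/\operatorname{in}(I)).$$
Apply Theorem \ref{main}(2).
\end{proof}

\section{The possible numbers of generators}\label{num}

This section is devoted to Theorem \ref{B}. The necessity of the condition comes from reading the Bass series $p$-adically.

\begin{thm}
The product of the members of $\T(R)$ divides $r(R)$.
\end{thm}

\begin{proof}
Put $f(z)=\sum_{i\ge0}\mu_{d+i}(R)z^i$. By Remark \ref{facts}(3), the set $\T(R)$ is finite, and $t-z$ divides $f(z)$ in $\Z[[z]]$ for each $t\in\T(R)$.

Fix a prime $p$, and let $t_1,\dots,t_s$ be the members of $\T(R)$ divisible by $p$. Power series over the ring $\Z_p$ of $p$-adic integers can be evaluated at $t_i$, and $f(t_i)=0$. A series in $\Z_p[[z]]$ vanishing at $c\in p\Z_p$ is divisible by $c-z$. Since the $t_i$ are distinct and $\Z_p$ is a domain, induction gives $f(z)=g(z)\prod_i(t_i-z)$ with $g\in\Z_p[[z]]$. Thus $r(R)=f(0)$ is divisible by $t_1\cdots t_s$ in $\Z_p$. As $p$ is arbitrary, the assertion follows.
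\end{proof}

For the converse, fix a field $k$. For $s\ge1$ and $m\ge2$ we set
\begin{align*}
B_s&=k[x_1,\dots,x_s]/(x_1,\dots,x_s)^2,\\
C_m&=k[x,y,w_1,\dots,w_{m-1}]/(x^2,\,y^2,\,xw_i,\,yw_i,\,w_iw_j\mid 1\le i,j<m),
\end{align*}
and we put $C_1=k$. These rings have types $s$ and $m$ respectively.

\begin{lem}\label{growth}
Let $\Gamma=B_s$ with $s\ne t$, or $\Gamma=C_m$ with $m\ge2$, where $t$ is a positive integer. A finitely generated $\Gamma$-module $N$ with $\Syz^1_\Gamma N\cong N^{\oplus t}$ is zero.
\end{lem}

\begin{proof}
Suppose that $N\ne0$, and let $F$ be its minimal free resolution. Then $\beta_i(N)=t^i\beta_0(N)$. The ring $\Gamma$ has a socle element $\sigma\notin\m_\Gamma^2$. We have $\sigma F_1\subseteq\Syz^2_\Gamma N\subseteq\m_\Gamma F_1$, so $\Syz^2_\Gamma N$ has a minimal generator killed by $\m_\Gamma$. Hence $k$ is a direct summand of $\Syz^2_\Gamma N$, and $\beta_i(k)\le\beta_{i+2}(N)$. Also $\beta_i(N)\le\ell(N)\beta_i(k)$. Therefore $\lim_i\beta_i(k)^{1/i}=t$.

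For $B_s$ this limit is $s$. The ring $C_m$ is defined by quadratic monomials, so it is Koszul \cite{F}, and $\P_k(z)=1/(1-(m+1)z+z^2)$. The limit is then a root of $\lambda^2-(m+1)\lambda+1$, which is irrational. Both cases give a contradiction.
\end{proof}

\begin{thm}
Let $T$ be a finite set of positive integers, let $m\ge1$, and put
$$R_0=C_m\otimes_k\bigotimes_{s\in T}B_s,\qquad R=R_0[[X_1,\dots,X_d]].$$
Then $R$ has dimension $d$ and type $m\prod_{s\in T}s$, and $\T(R)=T$.
\end{thm}

\begin{proof}
The type is multiplicative on tensor products. For $s\in T$, the $X_i$ and the maximal ideal of $B_s$ generate an Ulrich ideal with $d+s$ generators. So $T\subseteq\T(R)$.

Suppose that $I$ is an Ulrich ideal with $t\notin T$, and let $M$ be the reduction of $\Syz^d_RA$ modulo $(X_1,\dots,X_d)$. By Remark \ref{facts}(2), we have $M\ne0$, and there is an exact sequence
\begin{equation}\label{per}
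0\to M^{\oplus t}\to R_0^{\oplus\nu(M)}\to M\to0.
\end{equation}
We show by induction on the number of tensor factors of $R_0$ other than $k$ that no such module exists. This is clear if $R_0=k$.

Otherwise let $\Gamma\ne k$ be a factor, and write $M\cong\Gamma^{\oplus a}\oplus N$ over $\Gamma$, where $N$ has no nonzero free summand. Since $R_0$ is $\Gamma$-free, \eqref{per} shows that $M^{\oplus t}$ is the direct sum of $\Syz^1_\Gamma N$ and a free module. The module $\Syz^1_\Gamma N$ is killed by the socle, so it has no nonzero free summand. The Krull--Schmidt theorem gives $\Syz^1_\Gamma N\cong N^{\oplus t}$, and $N=0$ by Lemma \ref{growth}. Thus $M$ is $\Gamma$-free. Tensoring \eqref{per} with $k$ over $\Gamma$ produces a sequence of the same form over a ring with one factor fewer.
\end{proof}

\section{Ulrich ideals with the largest number of generators}\label{gol}

In this section we prove Theorem \ref{C}. Write $\widehat R=S/\fka$, where $(S,\n)$ is a regular local ring of dimension $n=v(R)$, so that $\fka\subseteq\n^2$. For an Ulrich ideal $I$, let $\q$ be the preimage of $I\widehat R$ in $S$. Then $A=S/\q$.

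\begin{thm}\label{golod}
Let $I$ be an Ulrich ideal of $R$. Then $\nu(I)\le v(R)$, and the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\nu(I)=v(R)$.
\item $R$ is Golod.
\item $R$ is dominant.
\item $k\in\thick\{R,A\}$.
\end{enumerate}
When these conditions hold, $\q$ is a parameter ideal of $S$, and hence $A$ is a complete intersection.
\end{thm}

The inequality is obtained by the argument of Ferrand and Vasconcelos (see \cite{V} and \cite[Theorem 2.2.8]{BH}), which we adapt as follows.

\begin{lem}\label{vas}
One has $\nu(I)\le n$. If equality holds, then $\q$ is a parameter ideal.
\end{lem}

\begin{proof}
Consider a local ring $S'$, a proper ideal $\q'$ of finite projective dimension, and a surjection $\varphi\colon\q'\to(S'/\q')^{\oplus s}$ with $s\ge1$. The ideal $\q'$ contains a nonzerodivisor \cite[Corollary 1.4.7]{BH}. By prime avoidance we find a nonzerodivisor $x\in\q'$ such that $\varphi(x)$ is part of a basis. Then the inclusion $S'/\q'\cong(x)/x\q'\to\q'/x\q'$ splits. So $\q'/(x)$ is a direct summand of $\q'/x\q'$, and has finite projective dimension over $S'/(x)$. It maps onto $(S'/\q')^{\oplus(s-1)}$.

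Starting from $\q\to I/I^2$ and repeating this, we get a regular sequence of length $\nu(I)$ in $\q$, modulo which $\q$ has finite projective dimension. Hence $\nu(I)\le n$. If equality holds, the sequence generates $\q$, because a proper ideal of finite projective dimension in an Artinian local ring is zero.
\end{proof}

The next lemma is a weak form of the theorem of Kobayashi and Mifune \cite{KM}. We include a proof for completeness.

\begin{lem}\label{dom}
If $R$ is Golod and $X$ is a bounded complex of finitely generated modules of infinite projective dimension, then $k\in\thick\{R,X\}$.
\end{lem}

\begin{proof}
Let $E$ be the Koszul complex on a minimal generating set of $\m$. By \cite[Theorem 2.3]{A1}, a chain of quasi-isomorphisms of DG algebras links $E$ to a trivial extension $\Lambda=k\ltimes W$ with zero differential, where $W$ is finite-dimensional and positively graded. The resulting equivalence of derived categories sends $E$ to $\Lambda$ and $k$ to $k$. Let $M$ be the image of $E\otimes_RX$. It has finite-dimensional homology, and it is not in $\thick\{\Lambda\}$ because $E\otimes_RX$ is not perfect over $R$.

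Take a minimal semifree resolution $F=\Lambda\otimes_kV$ of $M$, so that $\partial F\subseteq WF$, and choose $s$ with $\H_{>s}(F)=0$. The DG submodule $F'=\Lambda\otimes_kV_{\le s}$ lies in $\thick\{\Lambda\}$ and maps onto $F/(F_{>s}+\partial F_{s+1})\simeq M$. The kernel is nonzero and contained in $WF'$. It is thus killed by $W$ and by $\partial$, so it is a direct sum of shifts of $k$. Hence $k\in\thick\{\Lambda,M\}$. Returning to $E$ and restricting to $R$, we get $k\in\thick\{E,E\otimes_RX\}\subseteq\thick\{R,X\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{golod}]
The first and last assertions follow from Lemma \ref{vas}. Lemma \ref{dom} gives (2) $\Rightarrow$ (3). Since $A$ has infinite projective dimension, (3) implies (4).

(1) $\Rightarrow$ (2): We may assume that $R$ is complete. Put $E=\Kos(a_1,\dots,a_d,x_1,\dots,x_t;R)$. By Lemma \ref{vas}, lifts of these $n$ elements form a regular sequence generating $\q$. Hence $\H(E)=\Tor^S(R,A)$. Expressing the lifts through generators of $\n$, we get a homomorphism of DG algebras $\psi\colon E\to E'$, where $E'$ is the Koszul complex on a minimal generating set of $\m$. It induces the natural map $\Tor^S(R,A)\to\Tor^S(R,k)$.

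We claim that $\H(\psi)$ is surjective. There is a quasi-isomorphism $E\to\Kos(x_1,\dots,x_t;B)$. The differential of the latter complex kills $(I/Q)\otimes\bigwedge^iA^{\oplus t}$, and for $i\ge1$ it induces a split injection
$$\textstyle\bigwedge^iA^{\oplus t}\to(I/Q)\otimes_A\bigwedge^{i-1}A^{\oplus t}.$$
So all the $\H_i(E)$ are $A$-free. If $F$ is the minimal $S$-free resolution of $R$, then $F\otimes_SA$ is a minimal complex of free $A$-modules with free homology, and so it has zero differential. The claim follows.

As $I/I^2$ is free on the $n$ generators of $I$, the map $E_i/IE_i\to IE_{i-1}/I^2E_{i-1}$ is injective for $i\ge1$. This has two consequences. First, every cycle of positive degree lies in $IE$. Second, every cycle in $I^2E$ lies in $\partial(IE)$. Indeed, such a cycle maps to zero in $\Kos(x_1,\dots,x_t;B)$, so it equals $\partial w$ for some $w$, and $w\in IE$ by the injectivity.

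For each $h$ in a homogeneous basis of $\H_{>0}(E')$, choose a cycle $\gamma(h)\in IE$ whose image represents $h$. We define $\gamma(h_1,\dots,h_p)\in IE$ by induction on $p$ so that
$$\partial\gamma(h_1,\dots,h_p)=\sum_{j=1}^{p-1}(-1)^{|\gamma(h_1,\dots,h_j)|+1}\gamma(h_1,\dots,h_j)\,\gamma(h_{j+1},\dots,h_p).$$
This is possible because the right side is a cycle in $I^2E$. Then $\psi\gamma$ is a trivial Massey operation on $E'$, and $R$ is Golod by \cite[Theorem 5.2.2]{A2}.

(4) $\Rightarrow$ (1): We examine the natural maps $\rho^N\colon\Ext^N_A(k,k)\to\Ext^N_R(k,k)$ in two steps.

\setcounter{step}{0}
\begin{step}
Condition (4) implies $\rho^N=0$ for $N\gg0$. The argument is a form of the ghost lemma (see \cite{ABIM}). Say that a complex $Y$ of $A$-modules has property $(*_N)$ if, for all $A$-modules $M,M'$ and all $j$, each morphism $Y\to M[j]$ in the derived category of $A$ is annihilated by $\Ext^N_A(M,M')$. This property passes to shifts and direct summands.

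Each element of $\Ext_A^{N+N'}(M,M')$ factors as
$$M\to(\Syz_A^NM)[N]\to M'[N+N'].$$
It follows that $(*_N)$ implies $(*_{N+1})$. It also follows that if $Y'\to Y\to Y''\to Y'[1]$ is an exact triangle in which $Y'$ has $(*_N)$ and $Y''$ has $(*_{N'})$, then $Y$ has $(*_{N+N'})$. So the $R$-complexes $X$ such that $A\lten_RX$ has $(*_N)$ for some $N$ form a thick subcategory.

For $X=R$ and $X=A$, the complex $A\lten_RX$ consists of free modules and has zero differential, by Remark \ref{facts}(2). Hence it has $(*_1)$. By (4), the complex $A\lten_Rk$ has $(*_N)$ for $N\gg0$. Under adjunction, $\rho^N$ is composition with the natural morphism $A\lten_Rk\to k$, so it vanishes.
\end{step}

\begin{step}
If $\nu(I)<n$, then $\rho^{2j}\ne0$ for all $j$. To prove this we may assume that $R$ is complete. Choose generators $s_1,\dots,s_n$ of $\n$ such that $s_1,\dots,s_e$ lie in $\q$ and span $(\q+\n^2)/\n^2$. Put $S'=S/(s_1,\dots,s_e)$, $\n'=\n S'$ and $\q'=\q S'\subseteq\n'^2$.

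The elements $s_1,\dots,s_e$ are part of a minimal generating set of $I$. So $\q'/\fka S'$ is generated by $\nu(I)-e<n-e$ elements, whereas $\q'$ has height $n-e$. Hence there is $f\in\fka$ whose image in $S'$ is not in $\n'\q'$. Write $f=\sum f_is_i$ with $f_i\in\n$, and form the Tate complex with divided powers
$$U=R\langle T_1,\dots,T_n,Y\mid\partial T_i=s_i,\ \partial Y=\textstyle\sum_if_iT_i\rangle.$$

Under the isomorphism $\H_1(s_{e+1},\dots,s_n;A)\cong\q'/\n'\q'$, the cycle $\sum_{i>e}f_iT_i$ corresponds to the nonzero class of $f$. So the acyclic closure $G$ of $k$ over $A$ can be constructed with $T_{e+1},\dots,T_n,Y$ among its variables, where $\partial Y=\sum_{i>e}f_iT_i$. Sending $T_1,\dots,T_e$ to zero gives a morphism $U\to G$ which preserves each divided power $Y^{(j)}$.

By the theorem of Gulliksen and Schoeller, $G$ is the minimal $A$-free resolution of $k$ \cite[Theorem 6.3.5]{A2}. Thus the cycle $Y^{(j)}$ of $k\otimes_RU$ has nonzero image in $\Tor^A_{2j}(k,k)$. Since $U\to G$ factors up to homotopy through an $R$-free resolution of $k$, the map $\Tor^R_{2j}(k,k)\to\Tor^A_{2j}(k,k)$ is nonzero. Its dual is $\rho^{2j}$.\qedhere
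\end{step}
\end{proof}

Recall from \cite{GTT1} that $R$ is \emph{almost Gorenstein} if there is an exact sequence $0\to R\to\K_R\to C\to0$ with $\mathrm{e}^0_\m(C)=\nu(C)$. If $C\ne0$, then $C$ is Cohen--Macaulay of dimension $d-1$.

\begin{cor}
A non-Gorenstein almost Gorenstein local ring which has an Ulrich ideal $I$ is Golod, and $R/I$ is a complete intersection.
\end{cor}

\begin{proof}
The hypotheses and condition (1) of Theorem \ref{golod} are unaffected by passing to $R[X]_{\m R[X]}$. So we may assume that $k$ is infinite, and we verify condition (4). Choose a $C$-sequence $y=y_1,\dots,y_{d-1}$ with $\m C=(y)C$.

By Remark \ref{facts}(3) and (4), $A[-d-1]$ is a direct summand of $\rhom_R(A,R)$. Since $\Ext_R^{d+1}(A,\K_R)=0$, the connecting morphism $\rhom_R(A,C)\to\rhom_R(A,R)[1]$ is surjective on $\H^d$. We thus get a morphism $\rhom_R(A,C)\to A[-d]$ which is surjective on $\H^d$. It has a section, because $\rhom_R(A,C)$ is represented by a complex of $A$-modules.

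Tensoring with $\Kos(y;R)$ shows that $Z=\Kos(y;A)[-d]$ is a direct summand of $V=\rhom_R(A,C/\m C)$, which is a direct sum of shifts of $k$. Take a nonzero class in some $\H^i(Z)$. Its image spans a direct summand $k[-i]$ of $V$, and the composite $k[-i]\to V\to Z\to V\to k[-i]$ is the identity. Hence $k\in\thick\{R,A\}$.
\end{proof}

\section{A normal form for Ulrich ideals of Golod rings}\label{nf}

Our last aim is to list the Ulrich ideals of the rings singled out in Section \ref{gol}. For hypersurfaces we refer to \cite{I}, and we treat the remaining case.

\begin{setup}\label{setup2}
Let $R=S/\fka$ be complete, where $(S,\n)$ is regular of dimension $v(R)$, and assume that $c=v(R)-d\ge2$. Presentation matrices of $\K_R$ are taken over $S$.
\end{setup}

\begin{thm}\label{normal}
The following assertions hold.
\begin{enumerate}[\rm(1)]
\item Let $I$ be an Ulrich ideal with $\nu(I)=v(R)$. Let $q=q_1,\dots,q_d$ and $y=y_1,\dots,y_c$ be any lifts to $S$ of the elements $a_i$ and $x_j$ of Setup \ref{setup}. Then $q,y$ is a system of parameters of $S$, and $\K_R$ has a presentation matrix congruent to $\Delta(y)$ modulo $(q)$.
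\item Let $q_1,\dots,q_d,y_1,\dots,y_c$ be a system of parameters of $S$, generating an ideal $\q$. Suppose that $\K_R$ has a presentation matrix congruent to $\Delta(y)$ modulo $(q)+\n\q$. Then $\fka\subseteq\q$, and $\q R$ is an Ulrich ideal with $v(R)$ generators.
\end{enumerate}
In particular, if $R$ is Golod, the ideals in {\rm(2)} are all the Ulrich ideals of $R$.
\end{thm}

\begin{proof}
In both parts put $\ol S=S/(q)$ and $\fky=(y)\ol S$. Let $Z$ be the image of $\Delta(y)$ over $\ol S$. For $m\ne i$ we have $y_i^2e_i=y_i(y_ie_i-y_me_m)+y_m(y_ie_m)$. As $c\ge2$, it follows that
\begin{equation}\label{sq}
\fky Z=\fky^2\,\ol S^{\oplus c}.
\end{equation}

(1) By Lemma \ref{vas}, the sequence $q,y$ is a system of parameters generating the preimage of $I$. The surjection $\ol S/\fky^2\to B$ is bijective, since both rings have length $(c+1)\ell(A)$ (compare \cite[Theorem 3.3]{K}). By \eqref{sq}, the cokernel of $\Delta(y)$ over $\ol S$ is therefore the $B$-module $D$ of Proposition \ref{art}.

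As $A$ is Gorenstein and $\Hom_B(A,D)\cong A$, the module $D$ has a simple socle. Its length is $\ell(B)$, so $D\cong\K_B\cong\K_R/Q\K_R$. Since $q$ is a $\K_R$-sequence, this presentation lifts to a presentation of $\K_R$ over $S$.

(2) Put $A=S/\q$, $I=\q R$, $Q=(q)R$ and $M=\K_R/Q\K_R$. Then $M=\ol S^{\oplus c}/Z'$, where $Z'$ is the image of a matrix congruent to $\Delta(y)$ modulo $\n\fky$. In particular $M/\fky M\cong A^{\oplus c}$. Hence $\fka\subseteq\q$ and $A=R/I$.

By \eqref{sq} and Nakayama's lemma, $\fky Z'=\fky^2\,\ol S^{\oplus c}$, so $\fky^2M=0$. Thus $\fky M$ is the cokernel of a map $A^{\oplus(c^2-1)}\to(\fky/\fky^2)^{\oplus c}\cong A^{\oplus c^2}$ which is injective modulo $\n$. This gives $\fky M\cong A$, and $\ell(M)=(c+1)\ell(A)$.

It follows that $Q$ is a parameter ideal of $R$, and that $M$ is the canonical module of $R/Q$. So $M$ is faithful over $R/Q$ and has the same length. Therefore $I^2\subseteq Q$ and $\ell(I/Q)=c\,\ell(A)$. As $I/Q$ is generated by $c$ elements, it is $A$-free of rank $c$, and Lemma \ref{crit} applies.

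The last assertion follows from (1) and Theorem \ref{golod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We may pass to the completion, and we are then in Setup \ref{setup2} because $R$ is not Gorenstein. The maximal ideal is an Ulrich ideal with $v(R)$ generators. So $R$ is Golod by Theorem \ref{golod}, and the `only if' part follows from Theorems \ref{golod} and \ref{normal}(1).

Conversely, let $I$ satisfy the two conditions, and let $\q$ be its preimage in $S$. Then $\q$ is a parameter ideal, and it contains the entries of every minimal presentation matrix of $\K_R$. Let $u=u_1,\dots,u_d\in\n$ lift generators of a minimal reduction of $\m$. We apply Theorem \ref{normal}(1) to $\m$. It says that for any $y=y_1,\dots,y_c$ with $\n=(u,y)$, there is a presentation matrix $\Phi$ of $\K_R$ congruent to $\Delta(y)$ modulo $(u)$.

The entries of $\Phi$ lie in $\q$, so $\q+(u)=\n$. We may therefore choose $y$ inside $\q$, and we take $\Phi$ accordingly. The $y_j$ are part of a minimal generating set of $\q$, say $\q=(q_1,\dots,q_d,y)$. Subtracting elements of $(y)$, we may assume that $q_i\in(u)$ for all $i$. The entries of $\Phi-\Delta(y)$ then lie in
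$$\q\cap(u)=(q)+\bigl((y)\cap(u)\bigr)=(q)+(y)(u)\subseteq(q)+\n\q.$$
Hence $I$ is Ulrich by Theorem \ref{normal}(2).
\end{proof}

\begin{rem}
The hypothesis of minimal multiplicity cannot be weakened in Theorem \ref{D}, since $I=\m$ always satisfies the two conditions.
\end{rem}

We close with a complete answer in codimension two. If the entries of a matrix $\mathbb M$ lie in a parameter ideal $\q$ of $S$, let $\mathbb M^*$ be the matrix of their classes in $\q/\n\q$. We regard these classes as linear forms in the polynomial ring $\operatorname{Sym}_k(\q/\n\q)$.

\begin{cor}
In Setup \ref{setup2}, suppose that $c=2$, that $k$ is infinite and that $R$ is not Gorenstein. If $\nu(\fka)>3$, then $R$ has no Ulrich ideals. If $\fka=\mathrm I_2(\mathbb M)$ for a $2\times3$ matrix $\mathbb M$ with entries in $\n$, then the Ulrich ideals of $R$ are the ideals $\q R$, where $\q$ is a parameter ideal of $S$ containing the entries of $\mathbb M$ and $\mathrm I_2(\mathbb M^*)$ has height two.
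\end{cor}

\begin{proof}
By a theorem of Scheja, $R$ is Golod \cite[Proposition 5.3.4]{A2}. The Hilbert--Burch matrix of $\fka$, written with $\nu(\fka)-1$ rows, is a minimal presentation matrix of $\K_R$. If $I$ is Ulrich, Theorem \ref{normal}(1) shows that this matrix is equivalent to a $2\times3$ matrix congruent to $\Delta(y_1,y_2)$ modulo $(q)$. Hence $\nu(\fka)=3$, and $\mathrm I_2(\mathbb M^*)$ has height two.

Conversely, suppose that the height is two. Choose generators $q_1,\dots,q_d,y_1,y_2$ of $\q$ such that the classes of the $q_i$ form a system of parameters modulo $\mathrm I_2(\mathbb M^*)$. Modulo these classes, $\mathbb M^*$ is a Hilbert--Burch matrix of an ideal of $k[y_1,y_2]$ minimally generated by three quadrics. That ideal is $(y_1,y_2)^2$. So the reduced matrix is transformed into $\Delta(y_1,y_2)$ by row and column operations over $k$. Lifting these operations to $S$, we can apply Theorem \ref{normal}(2).
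\end{proof}

\end{document}
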